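\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\Aff}{{\bf A}}
\newcommand{\PP}{{\bf P}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\calx}{{\mathcal X}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\spec}{{\rm Spec}\,}

\title{Degrees of closed points on varieties over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small {\bf Abstract.} We determine which sets of integers occur as the set of degrees of closed points on a smooth projective curve or surface over a $p$-adic field. For curves they are the nonempty, eventually periodic sets that are closed under taking multiples. For surfaces there is one further family, which includes the set of composite numbers. In higher dimension nothing new occurs for varieties having a normal crossings model. Without any assumption on models, we also show that the degree set of a smooth variety of positive dimension is always that of a smooth projective geometrically rational variety. More precisely, the two varieties can be made to have points over the same finite extensions, apart from those of degree divisible by a chosen integer.}

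\setcounter{section}{-1}
\section{Introduction}

Let $k$ be a finite extension of $\Q_p$, and let $X$ be a smooth $k$-scheme of finite type. Consider the set $\cals(X)$ of finite extensions $L|k$ with $X(L)\neq\emptyset$, and the {\em degree set}
$$
\cald(X):=\{[\kappa(x):k] : x \text{ a closed point of } X\}.
$$
The problem of describing $\cals(X)$ is the starting point of Clark's paper \cite{clark}. Most work on it concerns the index, that is, the greatest common divisor of $\cald(X)$. Gabber, Liu and Lorenzini \cite{gll} computed the index from the special fibre of a regular model.

The degree set itself was studied by Creutz and Viray \cite{cv}. They computed it from a model with strict normal crossings, and they discovered that it can omit infinitely many multiples of the index: there are $p$-adic curves of index 1 with no closed point of degree prime to 6. Galarraga and Wang \cite{gw} then analysed this phenomenon, under some hypotheses, for cyclic covers of the line of prime degree. For varieties close to being rational, the known results are mainly examples of index 1 without a rational point, such as the conic bundles of Colliot-Th\'el\`ene and Coray \cite{ctc} and the homogeneous spaces of Florence \cite{florence}.

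Two questions remain after these papers. Which sets are degree sets? And does geometric rationality restrict the possibilities? We answer the first question for curves and surfaces, and the second one in all dimensions.

Call a $k$-variety {\em nice} if it is smooth, projective and geometrically integral. For positive integers $\delta$ and $N$ put
$$
A(\delta,N):=\{\delta a : a\geq N\},\qquad B(\delta,N):=\{\delta ab : a,b\geq N\},
$$
where $a$ and $b$ are integers. We refer to these as sets {\em of type $A$} and {\em of type $B$}.

\begin{theo}\label{intro1}{\rm (= Theorem \ref{class})} Let $D$ be a nonempty set of positive integers.

\noindent $(1)$ The set $D$ is the degree set of a nice curve over $k$ if and only if it is eventually periodic and closed under taking multiples.

\noindent $(2)$ The set $D$ is the degree set of a nice surface over $k$ if and only if it is a finite union of sets of types $A$ and $B$.

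\noindent $(3)$ For each $n\geq 2$, all sets as in $(2)$ are degree sets of nice $n$-dimensional varieties. Conversely, the degree set of a nice $n$-dimensional variety having a normal crossings model is as in $(2)$.
\end{theo}

Normal crossings models are expected always to exist, but this is not known for $n\geq 3$. We have not been able to remove this hypothesis from the converse in (3).

The two lists in the theorem are different. For instance, $B(1,2)$ is the set of composite numbers. So over every $p$-adic field there is a nice surface with closed points of all composite degrees and of no other degree, whereas no nice curve has this property.

Our answer to the second question is a consequence of the following statement about splitting fields. It requires no model.

\begin{theo}\label{intro2}{\rm (= Theorem \ref{rat} and Corollary \ref{ratdeg})} Let $X$ be a nonempty smooth projective $k$-scheme, and let $d\geq 1$. There is a nice geometrically rational $k$-variety $Y$ such that for every finite extension $L|k$
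$$
Y(L)\neq\emptyset\iff X(L)\neq\emptyset\ \text{ or }\ d \text{ divides } [L:k].
$$
If $X$ has pure positive dimension, one can arrange that $\cald(Y)=\cald(X)$.
\end{theo}

The variety $Y$ is fibred over projective space, with fibres given by norm equations. The Brauer class obstructing one of these equations vanishes along $X$, and it is a constant class of order $d$ wherever the corresponding equation of $X$ is not $p$-adically small. A version of Hensel's lemma that is uniform in $L$ then gives the theorem. The same construction enters the proof of Theorem \ref{intro1}: by cutting $Y$ with suitable hypersurfaces we show that the degree sets of nice varieties of a given positive dimension are stable under finite unions.

In the last section we give explicit equations in the case of curves. They show that the sets in Theorem \ref{intro1} (1) also occur on rational varieties of controlled dimension.

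\begin{theo}{\rm (= Theorem \ref{cyc})} Let $D$ be eventually periodic and closed under taking multiples, and let $d\geq 2$ belong to $D$. There is a function $F\in k(t)$ such that the curve $w^d=F(t)$ and the $d$-dimensional geometrically rational variety $\Nm_d(z)=F(t)$ have nice models with degree set $D$. Here $\Nm_d$ is the norm form of the unramified extension of $k$ of degree $d$.
\end{theo}

In particular, the degree set of any hyperelliptic curve is also that of a conic bundle surface over $\PP^1_k$.

\bigskip

\noindent{\bf Notation and conventions.}\smallskip

\noindent{\em Fields.\/} The field $k$ is a fixed finite extension of $\Q_p$, with ring of integers $\calo$, uniformizer $\pi$ and residue field $\F_q$. The valuation $v$ on $\bar k$ is normalized by $v(\pi)=1$. For a finite extension $L|k$ we write $\calo_L$ for its ring of integers and $e_L$, $f_L$ for its ramification index and residue degree. Thus $[L:k]=e_Lf_L$ and $v(L^\times)=e_L^{-1}\Z$. Every pair of positive integers is of the form $(e_L,f_L)$. The unramified extension of degree $d$ is denoted by $k_d$, and $\Nm_d$ is its norm form, viewed as a function on the affine space $\Aff^d$ attached to the $k$-vector space $k_d$. A vector in $\calo_L^{m+1}$ is {\em primitive} if one of its coordinates is a unit.\smallskip

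\noindent{\em Sets of integers.\/} A set $D\subset\Z_{>0}$ is {\em eventually periodic} if there is an $M\geq 1$ such that $n\in D\iff n+M\in D$ for all large $n$. For sets of integers $D$ and $D'$ we denote by $D\cdot D'$ the set of products $nn'$ with $n\in D$ and $n'\in D'$.\smallskip

\noindent{\em Schemes and models.\/} Smooth projective $k$-schemes are not assumed to be connected or geometrically connected. If a $k_\delta$-scheme is regarded as a $k$-scheme, its degree set gets multiplied by $\delta$. A {\em normal crossings model} of $X$ is a regular, proper and flat $\calo$-scheme with generic fibre $X$ whose reduced special fibre is a strict normal crossings divisor.

\section{Splitting fields: preliminary results}

We begin with two standard facts about points on smooth schemes.

\begin{lem}\label{dense} Let $X$ be a smooth $k$-scheme of finite type, and let $U\subset X$ be a dense open subscheme.

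\noindent $(1)$ Let $E\supset k$ be a field that is henselian for a nontrivial valuation. If $X(E)\neq\emptyset$, then $U(E)\neq\emptyset$. In particular, $\cals(U)=\cals(X)$.

\noindent $(2)$ If $X$ has pure dimension $n\geq 1$, then
$$
\cald(U)=\cald(X)=\{[L:k] : L\in\cals(X)\}.
$$
In particular, $\cald(X)$ is closed under taking multiples.
\end{lem}

\begin{proof} Statement (1) holds because henselian fields are large in the sense of \cite{pop}: on a connected smooth $E$-scheme with an $E$-point, the $E$-points are Zariski dense.

For (2), it is enough to show that each $L\in\cals(X)$ is the residue field of a closed point of $U$. By (1) there is an open subscheme $V\subset U$ with $V(L)\neq\emptyset$ and an \'etale $k$-morphism $V\to\Aff^n$. By the inverse function theorem the image of $V(L)$ in $L^n$ is open. The fields $k\subset L'\subsetneq L$ are finite in number and nowhere dense in $L$. Hence this image contains a point whose first coordinate generates $L$ over $k$. A point of $V(L)$ above it has residue field $L$.
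\end{proof}

We shall need approximation statements that hold for all finite extensions at once. As in \cite{bdld}, we obtain them from ultraproducts. Let $(L_i)_{i\geq 1}$ be a sequence of finite extensions of $k$, and fix a nonprincipal ultrafilter on the set of indices. Let $L^*$ and $\calo^*$ be the ultraproducts of the $L_i$ and of the $\calo_{L_i}$. Then $\calo^*$ is a henselian valuation ring with fraction field $L^*$. Put
$$
R:=\calo^*[1/\pi],\qquad {\mathfrak m}:=\bigcap_{j\geq 1}\pi^j\calo^*,\qquad E:=R/{\mathfrak m}.
$$

\begin{lem}\label{ultra} The ring $R$ is a henselian valuation ring containing $k$, with fraction field $L^*$ and maximal ideal ${\mathfrak m}$. Its residue field $E$ is henselian for a nontrivial valuation.
\end{lem}

\begin{proof} The ideal ${\mathfrak m}$ is the largest prime ideal of the valuation ring $\calo^*$ that does not contain $\pi$, and $R$ is the localization at ${\mathfrak m}$. It contains $\calo[1/\pi]=k$. Since $\calo^*$ is henselian, so are the valuation rings $R$ and $\calo^*/{\mathfrak m}$ (\cite{ep}, Corollary 4.1.4). The latter has fraction field $E$, and it is not a field because $\pi$ is a nonzero nonunit in it.
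\end{proof}

Here is the first application. For a fixed field $L$ it is a special case of Greenberg's theorem \cite{greenberg}.

\begin{prop}\label{tube} Let $X\subset\PP^m_k$ be a smooth closed subscheme, defined by forms $F_1,\dots,F_r$ with coefficients in $\calo$. There is an integer $c\geq 0$ with the following property. If $L|k$ is a finite extension and $x\in\calo_L^{m+1}$ is a primitive vector with $v(F_j(x))\geq c$ for all $j$, then $X(L)\neq\emptyset$.
\end{prop}

\begin{proof} Otherwise there are, for each $i\geq 1$, a finite extension $L_i$ with $X(L_i)=\emptyset$ and a primitive vector $x_i$ over $L_i$ with $v(F_j(x_i))\geq i$ for all $j$. Form the ultraproduct as above. The $x_i$ define a vector $x^*$ over $\calo^*$ having a unit coordinate, and $F_j(x^*)\in{\mathfrak m}$ for all $j$. Its reduction is therefore a point of $X(E)$. As $X\times_kR$ is smooth over the henselian local ring $R$, this point lifts to $X(R)\subset X(L^*)$. By {\L}o\'s's theorem $X(L_i)\neq\emptyset$ for some $i$, a contradiction.
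\end{proof}

\section{Rational varieties with prescribed splitting fields}

The aim of this section is the following result. Its second assertion will be used in the next section.

\begin{theo}\label{rat} Let $X$ be a nonempty smooth projective $k$-scheme, and let $d\geq 1$. There is a nice geometrically rational variety $Y$ with $\dim Y>\dim X$ such that
$$
\cals(Y)=\cals(X)\cup\{L : d \text{ divides } [L:k]\}.
$$
Moreover, a dense open subscheme of $X$ is isomorphic to a locally closed subscheme of $Y$.
\end{theo}

The obstruction we use comes from the unramified case of local class field theory.

\begin{lem}\label{norm} Let $L|k$ be finite and $a\in L^\times$. The equation $\Nm_d(z)=a$ has a solution in $\Aff^d(L)$ if and only if $d$ divides the integer $[L:k]\,v(a)$.
\end{lem}

\begin{proof} The algebra $L\otimes_kk_d$ is a product of copies of the unramified extension of $L$ of degree $d'=d/\gcd(d,f_L)$. Its nonzero norms are the elements $a$ whose normalized valuation $e_Lv(a)$ is divisible by $d'$ (\cite{serre}, Chapter V, \S 2). This is equivalent to the divisibility of $f_Le_Lv(a)$ by $d$.
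\end{proof}

\begin{proof}[Proof of Theorem \ref{rat}] Embed $X$ in $\PP^m_k$ with $m>\dim X$, and choose coordinates so that $x_0$ does not vanish identically on any component of $X$. Let $X_0\subset\Aff^m$ be the dense open subscheme where $x_0\neq 0$. Take $F_1,\dots,F_r$ and $c$ as in Proposition \ref{tube}. For $t=(t_1,\dots,t_m)$ put
$$
g_j(t):=\pi^{-c-1}F_j(1,t),\qquad h_j(t):=1+\pi\, g_j(t)^d .
$$
Let $V\subset\Aff^m$ be the open subscheme where all $h_j$ are invertible. It contains $X_0$, because $h_j=1$ there. Define $U\subset V\times(\Aff^d)^r$ by the equations
\begin{equation}\label{eqU}
\Nm_d(z_j)=h_j(t)\qquad (1\leq j\leq r).
\end{equation}
Over $\bar k$ the form $\Nm_d$ is a product of $d$ independent linear forms, so $U$ becomes isomorphic to $V\times{\bf G}_m^{r(d-1)}$. Thus $U$ is smooth and geometrically rational, of dimension at least $m$. Let $Y$ be a smooth projective compactification of $U$, which exists by Hironaka's theorem. By Lemma \ref{dense} (1) we have $\cals(Y)=\cals(U)$.

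The map $t\mapsto(t,1,\dots,1)$, where $1$ is the unit of $k_d$, is a closed immersion of $X_0$ in $U$. This proves the last assertion and shows that $\cals(X)=\cals(X_0)\subset\cals(U)$. If $d$ divides $[L:k]$, choose any $t\in V(k)$. The valuations $v(h_j(t))$ are then integers, so the equations (\ref{eqU}) are soluble over $L$ by Lemma \ref{norm}.

Conversely, let $(t,z_1,\dots,z_r)\in U(L)$, and assume that $d$ does not divide $[L:k]$. Suppose that $v(F_j(1,t))<c$ for some $j$. Then $v(g_j(t))<-1$, hence $v(\pi g_j(t)^d)<0$ and
$$
v(h_j(t))=1+d\,v(g_j(t)).
$$
Since $[L:k]\,v(g_j(t))$ is an integer, we get $[L:k]\,v(h_j(t))\equiv[L:k]\not\equiv 0 \pmod d$. This contradicts Lemma \ref{norm}. Therefore $v(F_j(1,t))\geq c$ for all $j$.

Now choose $\lambda\in L^\times$ such that $x=\lambda\cdot(1,t)$ is primitive. As $\lambda$ is a coordinate of $x$, it is integral, and so $v(F_j(x))\geq c$ for all $j$. Proposition \ref{tube} yields $X(L)\neq\emptyset$.
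\end{proof}

\begin{cor}\label{ratdeg} Let $X$ be a nonempty smooth $k$-scheme of finite type and of pure positive dimension. There is a nice geometrically rational variety $Y$ with $\cald(Y)=\cald(X)$.
\end{cor}

\begin{proof} By Lemma \ref{dense} we may replace $X$ by a smooth projective compactification of a dense affine open subscheme. Apply the theorem with some $d\in\cald(X)$. By Lemma \ref{dense} (2) we obtain $\cald(Y)=\cald(X)\cup d\,\Z_{>0}=\cald(X)$.
\end{proof}

\begin{rema} One should not expect to achieve $\cals(Y)=\cals(X)$ in general. The conjecture of Lang and Manin predicts that $Y$ has a point over an unramified extension of $k$, whereas the curves of Lemma \ref{ram} below have none.
\end{rema}

\section{A Bertini type theorem for splitting fields}

The variety $Y$ just constructed has larger dimension than $X$. We now cut it down without losing any of the splitting fields of $X$.

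\begin{prop}\label{bertini} Let $X$ be a nonempty smooth projective $k$-scheme of pure dimension $n\geq 1$, and let $Y$ be a nice variety of dimension $n+s$ with $s\geq 1$. Assume that a dense open subscheme $X_0\subset X$ is isomorphic to a locally closed subscheme of $Y$. Then $Y$ contains a nice subvariety $Z$ of dimension $n$ such that
$$
\cals(X)\subset\cals(Z)\subset\cals(Y).
$$
\end{prop}

\begin{proof} Fix a projective embedding of $Y$, and regard $X_0$ as a subscheme of $Y$. Choose $b\geq 1$ so large that the ideal sheaf of the closure of $X_0$ is generated by forms of degree $b$. Let $T$ be the affine space of $s$-tuples of forms of degree $b$, and let $W\subset Y\times T$ be the universal family of their common zeros on $Y$.

Since $X_0$ and $Y$ are smooth, the conormal sheaf of $X_0$ in $Y$ is locally free of rank $s$. As $k$ is infinite, we can find $s$ forms of degree $b$ that vanish on $X_0$ and give a basis of the conormal space at each generic point of $X_0$. Let $a_0\in T(k)$ be this $s$-tuple. By the Jacobian criterion there is a dense open subscheme $X_1\subset X_0$ such that $W\to T$ is smooth along $X_1\times\{a_0\}$.

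By Bertini's theorem the fibres $W_a$ over a dense open subset of $T$ are smooth and geometrically connected of dimension $n$; here we use $n\geq 1$. Choose $k$-points $a_1,a_2,\dots$ of this open subset converging to $a_0$ in the $p$-adic topology. Each $W_{a_i}$ is a nice subvariety of $Y$, and it is enough to prove that $\cals(X)\subset\cals(W_{a_i})$ for some $i$.

Suppose on the contrary that for each $i$ there is a finite extension $L_i$ with $X(L_i)\neq\emptyset$ and $W_{a_i}(L_i)=\emptyset$. We use the notation of Lemma \ref{ultra} for this sequence. We have $X(L^*)\neq\emptyset$, hence $X(R)\neq\emptyset$ by properness, and hence $X(E)\neq\emptyset$. By Lemma \ref{dense} (1) there is a point $x\in X_1(E)$.

The sequence $(a_i)$ defines a point $a^*\in T(R)$ that reduces to $a_0$ modulo ${\mathfrak m}$. Thus $x$ is a rational point of the special fibre of the $R$-scheme $W_{a^*}$, and $W_{a^*}$ is smooth over $R$ at $x$. Since $R$ is henselian, $x$ lifts to an $R$-point. So $W_{a^*}(L^*)\neq\emptyset$, and {\L}o\'s's theorem gives $W_{a_i}(L_i)\neq\emptyset$ for some $i$. This is a contradiction.
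\end{proof}

\begin{cor}\label{union} Let $X_1,\dots,X_r$, with $r\geq 1$, be nonempty smooth projective $k$-schemes of the same pure dimension $n\geq 1$. There is a nice variety $Z$ of dimension $n$ with
$$
\cald(Z)=\cald(X_1)\cup\dots\cup\cald(X_r).
$$
\end{cor}

\begin{proof} Let $X$ be the disjoint union of the $X_i$, and choose $d\in\cald(X)$. Take $Y$ as in Theorem \ref{rat} and then $Z\subset Y$ as in Proposition \ref{bertini}. Lemma \ref{dense} (2) gives $\cald(X)\subset\cald(Z)\subset\cald(Y)=\cald(X)$.
\end{proof}

\section{The classification of degree sets}

We can now turn to the first theorem of the introduction.

\begin{theo}\label{class} Let $D\subset\Z_{>0}$ be nonempty.

\noindent $(1)$ The set $D$ is the degree set of a nice curve if and only if it is eventually periodic and closed under taking multiples.

\noindent $(2)$ The set $D$ is the degree set of a nice surface if and only if it is a finite union of sets of types $A$ and $B$.

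\noindent $(3)$ Let $n\geq 2$. If $D$ is a finite union of sets of types $A$ and $B$, it is the degree set of a nice variety of dimension $n$. The converse holds for nice varieties having a normal crossings model.
\end{theo}

First we put the condition in (1) in the same form as that in (2).

\begin{lem}\label{periodic} A set $D\subset\Z_{>0}$ is eventually periodic and closed under taking multiples if and only if it is a finite union of sets of type $A$.
\end{lem}

\begin{proof} Sufficiency is clear. Conversely, let $D$ be closed under taking multiples and periodic modulo $M$ from $n_0$ on. For $n\in D$ put $\delta=\gcd(n,M)$. The large multiples of $n$ meet every class modulo $M$ that is divisible by $\delta$. So $D$ contains the set of all multiples of $\delta$ that are at least $n_0$. There are finitely many sets of this kind, as $\delta$ divides $M$, and they are of type $A$. Together with the sets $A(n,1)$ for $n\in D$, $n<n_0$, they cover $D$.
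\end{proof}

Next we prove the necessity of the conditions in the theorem. Let $X$ be a nice variety of dimension $n\geq 1$ with a normal crossings model $\calx$, and write $\sum m_iE_i$ for the divisor of $\pi$. For a nonempty set $I$ of indices let $E_I^\circ$ be the reduced locus of points lying on the $E_i$ with $i\in I$ and on no other component. It is smooth over $\F_q$, and empty or of pure dimension $n+1-|I|$. Write $\cald(E_I^\circ)$ for its degree set over $\F_q$, and put
$$
\Sigma_I:=\Big\{\sum_{i\in I}m_ia_i : a_i\in\Z_{>0}\Big\}.
$$
The following formula is due to Creutz and Viray \cite{cv}. We include a proof in the case we need.

\begin{prop}\label{formula} We have $\cald(X)=\bigcup_I\cald(E_I^\circ)\cdot\Sigma_I$.
\end{prop}

\begin{proof} At a closed point $x\in E_I^\circ$ we can write $\pi=u\prod_{i\in I}z_i^{m_i}$, where $u$ is a unit and the $z_i$ are part of a regular system of parameters.

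A closed point of $X$ with residue field $L$ extends to a morphism $\spec\calo_L\to\calx$. The image of the closed point is a closed point $x$ of some $E_I^\circ$. The equation for $\pi$ shows that $e_L\in\Sigma_I$, and $\deg x$ divides $f_L$. Since $\Sigma_I$ is closed under taking multiples, $[L:k]\in(\deg x)\,\Sigma_I$.

Conversely, fix a closed point $x\in E_I^\circ$ and $e=\sum m_ia_i\in\Sigma_I$. Let $\calo'$ be the ring of integers of $k_{\deg x}$. A regular system of parameters containing the $z_i$ gives a surjection from a power series ring $\calo'[[Z]]$ in $n+1$ variables onto $\widehat\calo_{\calx,x}$. Its kernel is a prime ideal of height one. It contains $\pi-\tilde u\prod Z_i^{m_i}$, where $\tilde u$ is a unit lifting $u$. This element is not in the square of the maximal ideal, so it is prime and generates the kernel. Substituting $t^{a_i}$ for $Z_i$ ($i\in I$) and $0$ for the other variables, we obtain a homomorphism of $\calo$-algebras
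$$
\widehat\calo_{\calx,x}\to\calo'[[t]]/(\pi-u_1(t)\,t^e)
$$
with $u_1$ a unit. By Weierstrass preparation the target is defined by an Eisenstein polynomial of degree $e$ over $\calo'$. Hence $X$ has a point over an extension of degree $e\deg x$, and Lemma \ref{dense} (2) applies.
\end{proof}

\begin{cor}\label{nec} The set $\cald(X)$ is a finite union of sets of types $A$ and $B$. If $n=1$, it is a finite union of sets of type $A$.
\end{cor}

\begin{proof} Let $W$ be a connected component of some $E_I^\circ$, let $\delta$ be the degree over $\F_q$ of its field of constants, and let $g=\gcd_{i\in I}m_i$. Then $\cald(W)=\delta P$ and $\Sigma_I=gQ$ with $P,Q\subset\Z_{>0}$. The set $Q$ has finite complement. If $\dim W=0$, then $P=\{1\}$. If $\dim W>0$, then $P$ has finite complement by the Lang--Weil estimates. Choose $N\geq 2$ such that $Q$, and also $P$ in the second case, contains all integers $\geq N$.

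If $\dim W=0$, the set $\cald(W)\cdot\Sigma_I$ is the union of $A(\delta g,N)$ and a finite set. If $\dim W>0$, it is the union of $B(\delta g,N)$, of the sets $A(\delta ga,N)$ for $a\in P\cup Q$ with $a<N$, and of a finite set. Each element $c$ of these finite sets may be replaced by $A(c,1)$, because $\cald(X)$ is closed under taking multiples. With Proposition \ref{formula} this proves the first statement.

If $n=1$ and $\dim W>0$, then $|I|=1$ and $1\in Q$. So $A(\delta g,N)$ occurs in the above union, and it contains $B(\delta g,N)$.
\end{proof}

For sufficiency we need two kinds of curves. The first kind detects a large residue degree; its existence is well known.

\begin{lem}\label{unr} For each $N\geq 2$ there is a smooth projective curve $C_1$ over $k$ such that $C_1(L)=\emptyset$ whenever $f_L<N$, and $C_1(L)\neq\emptyset$ whenever $f_L$ is large enough.
\end{lem}

\begin{proof} Put $Q=q^{N!}$, and let $P\in\F_q[x]$ be irreducible of degree $Q+1$. The function
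$$
g=1+\frac{x^Q-x}{P(x)}
$$
takes the value 1 at every point of $\PP^1(\F_Q)$ and has simple poles at the roots of $P$. The cover $y^Q-y=g$ is totally ramified at these poles, so it has a smooth projective geometrically integral model $C_0$ over $\F_q$. At a point of $C_0(\F_Q)$ the function $y$ would be regular, with a value in $\F_Q$ satisfying $y^Q-y=1$. Therefore $C_0(\F_Q)=\emptyset$, and $C_0(\F_{q^f})=\emptyset$ for $f<N$. For large $f$ the set $C_0(\F_{q^f})$ is nonempty by Weil's estimate.

Lift $C_0$ to a smooth projective curve over $\calo$ (\cite{sga1}, Expos\'e III, Corollaire 7.4), and let $C_1$ be the generic fibre. By properness and Hensel's lemma, $C_1$ has an $L$-point if and only if $C_0$ has a point over the residue field of $L$.
\end{proof}

The second kind detects a large ramification index. For $N\geq 2$ consider the rational function
$$
\varphi(t):=\frac{(t^{N+1}-\pi)^2}{(t^{N}-\pi)(t^{N+2}-\pi)}.
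$$
For $x\in\bar k$ we have $v(x^b-\pi)=\min(b\,v(x),1)$ unless $v(x)=1/b$. It follows that
\begin{equation}\label{tent}
v(\varphi(x))=
\begin{cases}
0 & \text{if } v(x)\notin[1/(N+2),\,1/N],\\
(N+2)\,v(x)-1 & \text{if } 1/(N+2)<v(x)<1/(N+1).
\end{cases}
\end{equation}
Fix a compact interval $J$ of positive length inside the open interval $(1/(N+2),1/(N+1))$. By (\ref{tent}) there is an $\eta>0$ such that
\begin{equation}\label{core}
v(x)\in J\ \Longrightarrow\ v(\varphi(x))\geq\eta .
\end{equation}

\begin{lem}\label{ram} For each $N\geq 2$ there is a smooth projective curve $C_2$ over $k$ such that $C_2(L)=\emptyset$ whenever $e_L<N$, and $C_2(L)\neq\emptyset$ whenever $e_L$ is large enough.
\end{lem}

\begin{proof} Choose an integer $M$ with $M\eta-1>2v(N)$. Consider the affine curve
$$
w^N=1+\pi^{-1}\varphi(t)^M,\qquad w\neq 0,
$$
where $t$ avoids the poles of $\varphi$. It is \'etale over the line, hence smooth. Let $C_2$ be its smooth compactification. By Lemma \ref{dense} (1) it suffices to consider $L$-points $(x,w)$ of the affine curve.

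Assume $e_L<N$. Then $v(L^\times)$ does not meet $(0,1/N]$, so $v(\varphi(x))=0$ by (\ref{tent}). The equation forces $v(w)=-1/N$, which is impossible in $L$.

If $e_L$ is large, there is an $x\in L$ with $v(x)\in J$. By (\ref{core}) we have $v(\pi^{-1}\varphi(x)^M)>2v(N)$, so $1+\pi^{-1}\varphi(x)^M$ is a nonzero $N$-th power in $L$ by Hensel's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}] Nice curves have normal crossings models by Lipman's theorem and embedded resolution of curves (\cite{liu}, \S\S 8.3 and 9.2). For a nice surface, start with any projective flat model. By Cossart and Piltant (\cite{cp}, Theorem 1.1), a reduced separated excellent noetherian scheme of dimension at most 3 admits a proper birational morphism from a regular scheme that is an isomorphism over the regular locus. By Cossart, Jannsen and Saito \cite{cjs}, the inverse image of a proper closed subset of dimension at most 2 in an integral regular excellent scheme can be made a strict normal crossings divisor by blowups in regular centres lying over that subset. Applying the second result to the special fibre, we get a normal crossings model. All the necessity statements now follow from Corollary \ref{nec} and Lemma \ref{periodic}.

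We turn to sufficiency. Taking the product with a projective space does not change the degree set of a smooth scheme of positive dimension. So by Corollary \ref{union} and Lemma \ref{periodic} it is enough to realize each $A(\delta,N)$ by a smooth projective curve and each $B(\delta,N)$ by a smooth projective surface, with no connectedness requirement. The set $A(\delta,1)=B(\delta,1)$ is the degree set of a positive-dimensional projective space over $k_\delta$, regarded as a $k$-scheme. Assume from now on that $N\geq 2$.

Apply Lemmas \ref{unr} and \ref{ram} over the base field $k_\delta$. We obtain curves $C_1$ and $C_2$ and an integer $N'\geq N$ beyond which the residue degree, respectively the ramification index, is large enough. Regarding $C_1$ as a $k$-scheme, we have
$$
A(\delta,N')\subset\cald(C_1)\subset A(\delta,N).
$$
Therefore
$$
A(\delta,N)=\cald(C_1)\cup\bigcup_{N\leq a<N'}A(\delta a,1)
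$$
is the degree set of a finite disjoint union of smooth projective curves.

Now regard $S=C_1\times_{k_\delta}C_2$ as a $k$-scheme. If $S$ has a point over an extension of $k_\delta$, both the ramification index and the residue degree of that extension are at least $N$. If both are at least $N'$, there is such a point. Thus $B(\delta,N')\subset\cald(S)\subset B(\delta,N)$, and
$$
B(\delta,N)=\cald(S)\cup\bigcup_{N\leq a<N'}A(\delta a,N).
$$
By the case already treated, this is the degree set of a finite disjoint union of smooth projective surfaces.
\end{proof}

\begin{cor} There are a nice surface and a nice geometrically rational variety over $k$ whose degree set is the set of composite numbers. No nice curve over $k$ has this degree set.
\end{cor}

\begin{proof} The set in question is $B(1,2)$, so the first statement follows from Theorem \ref{class} (2) and Corollary \ref{ratdeg}. A set $A(\delta,N)$ containing no prime has $\delta>1$, and then it contains the square of at most one prime. Hence $B(1,2)$ is not a finite union of sets of type $A$.
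\end{proof}

\section{A refinement for cyclic covers and norm equations}

The curves produced by Proposition \ref{bertini} are not explicit. In this last section we realize the sets of Theorem \ref{class} (1) by a single equation.

\begin{theo}\label{cyc} Let $D\subset\Z_{>0}$ be eventually periodic and closed under taking multiples, and let $d\in D$ with $d\geq 2$. There is a function $F\in k(t)^\times$ such that the equations
$$
w^d=F(t)\qquad\text{and}\qquad\Nm_d(z)=F(t)
$$
define geometrically integral varieties whose smooth projective models $C$ and $Y$ satisfy $\cald(C)=\cald(Y)=D$. The variety $Y$ is geometrically rational of dimension $d$.
\end{theo}

\begin{proof} By Lemma \ref{periodic} we can write $D=\bigcup_iA(\delta_i,N_i)$ with finitely many distinct $\delta_i$. Choose $N\geq 2$ with $N\geq N_i$ for all $i$, and take $\varphi$, $J$, $\eta$ as in (\ref{tent}) and (\ref{core}). Choose an integer $M$ with $M\eta-1>2v(d)$, and $N'\geq N$ such that $J$ meets $a^{-1}\Z$ for all $a\geq N'$. Let $T\subset D$ be the finite set consisting of $d$ and of the integers $\delta_ia$ with $N_i\leq a<N'$.

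For each $i$ let $g_i\in\calo[t]$ be monic of degree $\delta_i$ and irreducible modulo $\pi$. For each $b\in T$ let $P_b\in k[t]$ be monic irreducible of degree $b$ and prime to the numerators and denominators of all the $\varphi(g_i(t))$. If $\varepsilon\in k^\times$ has large enough valuation, the following two conditions hold.
\begin{enumerate}
\item[(i)] If $x\in L$ and $v(P_b(x))\geq v(\varepsilon)$, then $b$ divides $[L:k]$.
\item[(ii)] Each $P_b+\varepsilon$ is separable. It is prime to all $P_{b'}$, to the $P_{b'}+\varepsilon$ with $b'\neq b$, and to the numerators and denominators of the $\varphi(g_i(t))$.
\end{enumerate}
Indeed, (i) follows from Krasner's lemma and (ii) from the continuity of roots. Put
$$
\Phi:=\prod_i\varphi(g_i(t))^M\prod_{b\in T}\frac{P_b(t)}{P_b(t)+\varepsilon},\qquad F:=1+\pi^{-1}\Phi .
$$
By (ii) the function $F$ has a simple pole, so the curve $w^d=F(t)$ is geometrically integral. The norm equation defines a geometrically rational variety of dimension $d$, as in the proof of Theorem \ref{rat}.

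Let $V\subset\Aff^1$ be the open subscheme where $F$ and all the denominators above are invertible. Over $V$ both equations define smooth varieties, and by Lemma \ref{dense} we may compute degree sets on them. Since $\Nm_d(w\cdot 1)=w^d$, the first maps to the second, whence $\cald(C)\subset\cald(Y)$. It remains to prove that $\cald(Y)\subset D\subset\cald(C)$.

Let $x\in V(L)$ be such that $F(x)$ is a value of $\Nm_d$ over $L$. Suppose first that $v(g_i(x))\in[1/(N+2),1/N]$ for some $i$. Then $x$ is integral and reduces to a root of $g_i$, so $\delta_i$ divides $f_L$. Moreover $e_L\geq N$, and therefore $[L:k]\in A(\delta_i,N_i)$. Suppose next that $v(P_b(x))\geq v(\varepsilon)$ for some $b$. Then $[L:k]$ is a multiple of $b\in D$ by (i). In the remaining case all factors of $\Phi(x)$ are units by (\ref{tent}). Thus $v(F(x))=-1$, and $d$ divides $[L:k]$ by Lemma \ref{norm}. This proves $\cald(Y)\subset D$.

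A root of $P_b$ lies in $V$, and $F$ takes the value 1 there. So $\cald(C)$ contains $T$, and with it all multiples of elements of $T$. Any other element of $D$ is of the form $\delta_ia$ with $a\geq N'$. Take $L$ with $f_L=\delta_i$ and $e_L=a$. It contains a root $\theta$ of $g_i$ and an element $u$ with $v(u)\in J$; put $x=\theta+u$. The reductions of the $g_j$ are separable and pairwise coprime, so $v(g_i(x))=v(u)$ and $v(g_j(x))=0$ for $j\neq i$. Since $[L:k]$ is not a multiple of an element of $T$, condition (i) gives $v(P_b(x))<v(\varepsilon)$ for all $b$. Hence $v(\Phi(x))\geq M\eta$ by (\ref{tent}) and (\ref{core}). By Hensel's lemma $F(x)$ is a nonzero $d$-th power in $L$, and so $\delta_ia\in\cald(C)$.
\end{proof}

\begin{cor} The degree sets of nice double covers of $\PP^1_k$ are exactly the eventually periodic sets that contain $2$ and are closed under taking multiples. Each of them is also the degree set of a nice conic bundle surface over $\PP^1_k$.
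\end{cor}

\begin{proof} A double cover of $\PP^1_k$ has a closed point of degree 1 or 2, so its degree set contains 2 by Lemma \ref{dense} (2). Now apply Theorem \ref{class} (1), and Theorem \ref{cyc} with $d=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bdld} J. Becker, J. Denef, L. Lipshitz, L. van den Dries, Ultraproducts and approximation in local rings I, {\em Invent. Math.} {\bf 51} (1979), 189--203.

\bibitem{clark} P. L. Clark, On the indices of curves over local fields, {\em Manuscripta Math.} {\bf 124} (2007), 411--426.

\bibitem{ctc} J.-L. Colliot-Th\'el\`ene, D. Coray, L'\'equivalence rationnelle sur les points ferm\'es des surfaces rationnelles fibr\'ees en coniques, {\em Compositio Math.} {\bf 39} (1979), 301--332.

\bibitem{cjs} V. Cossart, U. Jannsen, S. Saito, {\em Desingularization: Invariants and Strategy. Application to Dimension 2}, Lecture Notes in Math. {\bf 2270}, Springer, 2020.

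\bibitem{cp} V. Cossart, O. Piltant, Resolution of singularities of arithmetical threefolds, {\em J. Algebra} {\bf 529} (2019), 268--535.

\bibitem{cv} B. Creutz, B. Viray, Degrees of points on varieties over Henselian fields, arXiv:2306.01267.

\bibitem{ep} A. J. Engler, A. Prestel, {\em Valued Fields}, Springer, 2005.

\bibitem{florence} M. Florence, Z\'ero-cycles de degr\'e un sur les espaces homog\`enes, {\em Int. Math. Res. Not.} (2004), no. 54, 2897--2914.

\bibitem{gll} O. Gabber, Q. Liu, D. Lorenzini, The index of an algebraic variety, {\em Invent. Math.} {\bf 192} (2013), 567--626.

\bibitem{gw} A. Galarraga, A. Wang, Superelliptic degree sets over Henselian fields, arXiv:2511.15951.

\bibitem{greenberg} M. J. Greenberg, Rational points in Henselian discrete valuation rings, {\em Publ. Math. IH\'ES} {\bf 31} (1966), 59--64.

\bibitem{sga1} A. Grothendieck, {\em Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. {\bf 224}, Springer, 1971.

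\bibitem{liu} Q. Liu, {\em Algebraic Geometry and Arithmetic Curves}, Oxford University Press, 2002.

\bibitem{pop} F. Pop, Embedding problems over large fields, {\em Ann. of Math.} {\bf 144} (1996), 1--34.

\bibitem{serre} J.-P. Serre, {\em Corps locaux}, Hermann, Paris, 1968.

\end{thebibliography}

\end{document}
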